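\documentclass{amsart}
\usepackage{amssymb,bm,tikz-cd,enumitem}
\setenumerate{label=(\roman*),itemsep=3pt,topsep=3pt}

\newcommand{\C}{\mathbb C}
\newcommand{\K}{\bm K}
\newcommand{\HH}{\bm H}
\newcommand{\KK}{\mathfrak{KK}}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Or}{Or}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\map}{map}
\newcommand{\EG}{\mathcal E_{\Fin}G}
\newcommand{\clspan}{\overline{\operatorname{span}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[A short identification of assembly maps]
{A short identification of the Baum--Connes and Davis--L\"uck assembly maps}
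\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kranz proved that, for a countable discrete group and arbitrary separable
coefficients, the Davis--L\"uck assembly map agrees with the Meyer--Nest
assembly map, and hence with the Baum--Connes assembly map. We give a shorter
proof. It rests on one explicit map, which moves a $G$-set from the space
variable of Davis--L\"uck homology into the coefficient algebra. Neither
Green's imprimitivity theorem nor a comparison of homology theories for
different groups is needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix a countable discrete group $G$ and a separable $G$-$C^*$-algebra $A$. There
are three standard assembly maps with target $K_*(A\rtimes_rG)$. The original
one,
\[\mu\colon K^G_*(\EG,A)\to K_*(A\rtimes_rG),\]
is due to Baum, Connes and Higson \cite{BCH} and is built from Kasparov's
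equivariant $KK$-theory \cite{Kas}. The second comes from the homotopy theory of
Davis and L\"uck \cite{DL}. One associates to $A$ a functor $\K_A^G$ from the
orbit category $\Or(G)$ to spectra, and thereby a homology theory on
$G$-$CW$-complexes. Collapsing the classifying space for proper actions to a
point gives the \emph{Davis--L\"uck assembly map}
\[\pr_*\colon H^G_*(\EG,\K_A^G)\to H^G_*(\pt,\K_A^G)\cong K_*(A\rtimes_rG).\]

The third is due to Meyer and Nest \cite{MN}. They construct a \emph{Dirac
morphism} $D\in KK^G(\tilde A,A)$, which is invertible over every finite
subgroup and whose source lies in the localizing subcategory
$\langle\mathcal{CI}\rangle$ generated by the algebras induced from finite
subgroups. They also show that $\mu$ is isomorphic to the \emph{Meyer--Nest
assembly map} $D_*\colon K_*(\tilde A\rtimes_rG)\to K_*(A\rtimes_rG)$. All three
maps therefore agree by the following theorem of Kranz \cite[Thm.~5.3]{Kr},
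of which we give a new proof.

\begin{thm}[Theorem \ref{main}]\label{intro}
The upper map and the left map in the commutative square
\begin{equation}\label{square}
\begin{tikzcd}
H^G_*(\EG,\K_{\tilde A}^G)\arrow[r,"\pr_*"]\arrow[d,"D_*"']
 &H^G_*(\pt,\K_{\tilde A}^G)\arrow[d,"D_*"]\\
H^G_*(\EG,\K_A^G)\arrow[r,"\pr_*"]&H^G_*(\pt,\K_A^G)
\end{tikzcd}
\end{equation}
are isomorphisms, and the right map is the Meyer--Nest assembly map.
\end{thm}

Earlier comparisons of the Davis--L\"uck map with $\mu$ were given by Hambleton
and Pedersen \cite{HP} for $A=\C$ and by Mitchener \cite{Mi}; they are discussed
in the introduction of \cite{Kr}. Bunke, Engel and Land \cite{BEL} gave an
independent comparison through coarse geometry and Paschke duality. In
\cite[Sec.~16]{BEL} they also recast Kranz's argument in stable
$\infty$-categories.

The heart of Theorem \ref{intro} is that assembly is bijective for the
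coefficients $\Ind_H^GB$ with $H$ finite. Kranz obtains this from an induction
isomorphism between an $H$-homology theory and a $G$-homology theory. Its
construction extends $\K_B^H$ along $\Or(H)\to\Or(G)$ and compares the result
with $\K^G_{\Ind_H^GB}$ through an intermediate functor and Green's
imprimitivity theorem.

We use instead that, for every countable $G$-set $S$,
\begin{equation}\label{introswap}
H^G_*(S\times X,\K_A^G)\cong H^G_*(X,\K^G_{C_0(S,A)}).
\end{equation}
The map is given by a one-line formula. On an orbit $X=T$ it reduces to the
equality $C_0(S\times T,A)=C_0(T,C_0(S,A))$, so it is bijective for every $X$.
If $H$ is finite, then $G/H\times\EG\to G/H$ is a $G$-homotopy equivalence.
Hence assembly is bijective for the coefficients $C_0(G/H,A)$, and every algebra
induced from $H$ is a retract of one of these.

Two further changes shorten the preparations. We realize the crossed products by
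transformation groupoids inside $A\rtimes_rG$, which makes their functoriality
evident and requires no theory of groupoid $C^*$-algebras. We also obtain $D_*$
from the universal property of $KK^G$, so that no zig-zags of spectra have to be
carried through the proof. The functor $\K_A^G$ and the map $D_*$ are those of
\cite{Kr}, but no result of that paper is used.

The reduction to generators of $\langle\mathcal{CI}\rangle$ is the strategy of
\cite{MN} and \cite{Kr}, and, like Kranz, we treat the left map by reducing to
orbits. Lemma \ref{rotation} is Joachim's \cite[Prop.~3.8]{J}, and the rotation
in its proof goes back to Cuntz's work on free products \cite{Cu}. Absorbing a
$G$-set into the coefficients has a precedent for additive categories in the
work of Bartels and Reich \cite{BR}, and the passage to retracts is familiar
from induction theory \cite{Dr}. For rings, assembly with proper coefficients
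was studied by Corti\~nas and Ellis \cite{CE}.

\subsection*{Outline of the paper}
Sections \ref{sec:MN} and \ref{sec:DL} state the results that we quote. Section
\ref{sec:K} defines $\K_A^G$ and describes its dependence on $A$. Section
\ref{sec:id} proves \eqref{introswap} and Theorem \ref{intro}. Section
\ref{sec:exotic} treats other crossed products.

\subsection*{Notation}
All $C^*$-algebras are separable and all $G$-sets are countable. The algebra
$A\rtimes_rG$ is the closed span of the elements $au_g$ with $a\in A$ and
$g\in G$. For a $G$-set $T$ we give $C_0(T,A)$ the diagonal action, and
$a\delta_x$ denotes the function with value $a$ at $x$ and $0$ elsewhere. The
matrix units of the compact operators $\mathcal K(\ell^2T)$ are written
$e_{y,x}$.

\section{Meyer--Nest theory}\label{sec:MN}

Let $\mathfrak C^*_G$ be the category of $G$-$C^*$-algebras and equivariant
$*$-homomorphisms, and let $\KK^G$ be the equivariant Kasparov category. An
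extension in $\mathfrak C^*_G$ is \emph{semisplit} if it has an equivariant
completely positive contractive section. For example, let $\varphi\colon A\to B$
be a morphism in $\mathfrak C^*_G$, and put $\Sigma B=C_0((0,1),B)$ and
\[\Cone(\varphi)=\{(a,b)\in A\oplus C_0((0,1],B)\mid\varphi(a)=b(1)\}.\]
Then the extension
\begin{equation}\label{cone}
0\to\Sigma B\to\Cone(\varphi)\to A\to0
\end{equation}
is semisplit by $a\mapsto(a,t\mapsto t\varphi(a))$. The functor $\rtimes_rG$
preserves inclusions and countable direct sums. Being functorial for
equivariant completely positive contractions, it also takes semisplit extensions
to extensions.

If $H\subseteq G$ is a subgroup and $(B,\beta)$ is an $H$-$C^*$-algebra, then
$\Ind_H^GB$ consists of the functions $f\colon G\to B$ with
$f(gh)=\beta_h^{-1}(f(g))$ for $h\in H$ whose norm vanishes at infinity on
$G/H$. The group $G$ acts by left translation. There is a natural isomorphism
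$\Ind_H^G\Res_G^HA\cong C_0(G/H,A)$.

\begin{thm}\label{KK}\leavevmode
\begin{enumerate}
\item {\upshape(\cite{Kas})} The functors $\Res_G^H$, $\Ind_H^G$ and
$\rtimes_rG$ extend to the Kasparov categories.
\item {\upshape(\cite[Sec.~2.1]{MN})} Every morphism in $\KK^G$ has the form
$v\circ[\varphi]\circ w$, where $\varphi$ is an equivariant $*$-homomorphism and
$v,w$ are invertible.
\item {\upshape(\cite{Th}, \cite[Sec.~6]{Me})} Let $F$ be a split exact functor
from $\mathfrak C^*_G$ to an additive category. If $F$ inverts every
$*$-homomorphism that is a $KK^G$-equivalence, then $F$ extends uniquely to
$\KK^G$.
\end{enumerate}
\end{thm}

Part (iii) is the usual universal property, since such an $F$ is homotopy
invariant and stable. A natural transformation between two such functors remains
natural on $\KK^G$: apply (iii) with the arrow category as target.

\begin{defn}
We write $\langle\mathcal{CI}\rangle$ for the smallest class of
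$G$-$C^*$-algebras that contains $\Ind_H^GB$ for all finite subgroups $H$ and
all $H$-$C^*$-algebras $B$, and is closed under isomorphism in $\KK^G$,
suspensions, mapping cones and countable direct sums. A \emph{Dirac morphism}
for $A$ is an element $D\in KK^G(\tilde A,A)$ with
$\tilde A\in\langle\mathcal{CI}\rangle$ that is a $KK^H$-equivalence for all
finite subgroups $H$.
\end{defn}

The next result explains the meaning of Theorem \ref{intro} but does not enter
its proof.

\begin{thm}[{\cite[Prop.~4.6, Thms.~4.7 and 5.2]{MN}}]\label{MNthm}
Every $G$-$C^*$-algebra $A$ has a Dirac morphism $D$. There is an isomorphism
$K^G_*(\EG,A)\cong K_*(\tilde A\rtimes_rG)$ under which $\mu$ becomes
$D_*\colon K_*(\tilde A\rtimes_rG)\to K_*(A\rtimes_rG)$.
\end{thm}

\section{Davis--L\"uck theory}\label{sec:DL}

As in \cite{DL}, spectra are sequential spectra of compactly generated spaces,
and their maps commute strictly with the structure maps. An \emph{equivalence}
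is a map that is bijective on all homotopy groups. Homotopy groups take wedges
to direct sums and mapping cones to long exact sequences \cite[Thm.~7.4]{MMSS}.
A sequence $\bm E\to\bm F\to\bm G$ with constant composite is a \emph{cofiber
sequence} if the induced map from the mapping cone of $\bm E\to\bm F$ to $\bm G$
is an equivalence. This holds if and only if the induced map from $\bm E$ to the
homotopy fiber of $\bm F\to\bm G$ is an equivalence \cite[Lem.~2.6]{LRV}.

\begin{defn}
Let $\Or(G)$ be the category of the $G$-sets $G/H$ and their $G$-maps. For a
functor $\bm E$ from $\Or(G)$ to spectra and a $G$-$CW$-complex $X$, put
\[\HH(X,\bm E)=\Bigl(\bigvee_{T\in\Or(G)}\map_G(T,X)_+\wedge\bm E(T)\Bigr)
\Big/\bigl(\xi f\wedge z\sim\xi\wedge f_*z\bigr),\]
where $f$ runs through the morphisms of $\Or(G)$. We write
$H^G_*(X,\bm E)=\pi_*\HH(X,\bm E)$.
\end{defn}

For an orbit $T$, the formula $\xi\wedge z\mapsto\xi_*z$ identifies
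$\HH(T,\bm E)$ with $\bm E(T)$. Since $\HH(X,-)$ is built from colimits and
smash products, it commutes with wedges and mapping cones.

A functor from $G$-$CW$-complexes to spectra is \emph{excisive} if it takes
$G$-homotopy equivalences to equivalences and, up to equivalence, disjoint
unions to wedges and homotopy pushouts to homotopy pushouts. A \emph{family} is
a set of subgroups closed under conjugation and passage to subgroups. The second
assertion below is the usual induction over skeleta.

\begin{thm}[{\cite[Thm.~6.3]{DL}}]\label{cells}
The functor $\HH(-,\bm E)$ is excisive. If a natural transformation between
excisive functors is an equivalence on $G/H$ for all $H$ in a family
$\mathcal F$, then it is an equivalence on every $G$-$CW$-complex with
stabilizers in $\mathcal F$.
\end{thm}

Finally, $\EG$ denotes a $G$-$CW$-complex whose $H$-fixed set is contractible
for finite $H$ and empty for infinite $H$.

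\section{The $\Or(G)$-spectrum $\K_A^G$}\label{sec:K}

\subsection*{Crossed products over $G$-sets}
For points $x,y$ of a $G$-set $T$, put
\[A_{y,x}=\clspan\{au_g\mid a\in A,\ gx=y\}\subseteq A\rtimes_rG.\]
Then $A_{z,y}A_{y,x}\subseteq A_{z,x}$ and $A_{y,x}^*=A_{x,y}$. So these are the
morphism spaces of a $C^*$-category $A\rtimes_r\overline T$ with object set $T$.

\begin{defn}
Let $A[T]$ be the universal $C^*$-algebra generated by symbols $[c]_{y,x}$, for
$x,y\in T$ and $c\in A_{y,x}$, which are linear in $c$ and satisfy
\[[c]_{y,x}^*=[c^*]_{x,y},\qquad[c']_{z,y}[c]_{y,x}=[c'c]_{z,x}.\]
This is a functor of $A$ and of $T$; a $G$-map $f$ acts by
$f_*[c]_{y,x}=[c]_{f(y),f(x)}$. Note that $A[\pt]=A\rtimes_rG$ and $0[T]=0$.
\end{defn}

\begin{rem}\label{same}
In \cite{Kr} the finite sums $\sum_{gx=y}a_gu_g$ are completed in a regular
representation of the transformation groupoid. This gives the same category. By
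the $C^*$-identity it suffices to compare the two norms for $x=y$, and there both
are the norm of the subalgebra $A\rtimes_rG_x\subseteq A\rtimes_rG$, where $G_x$
is the stabilizer. Thus $A[T]$ is the algebra called
$\mathfrak C^*_f(A\rtimes_r\overline T)$ in \cite{Kr}.
\end{rem}

Let $\lambda$ be the permutation representation on $\ell^2T$, and embed
$C_0(T,A)$ diagonally in $A\otimes\mathcal K(\ell^2T)$. Since the action on
$\mathcal K(\ell^2T)$ is implemented by $\lambda$, we have the standard
isomorphism
\[(A\otimes\mathcal K(\ell^2T))\rtimes_rG\cong(A\rtimes_rG)\otimes\mathcal K(\ell^2T),
\qquad(a\otimes k)u_g\mapsto au_g\otimes k\lambda_g.\]
It restricts to an identification
\begin{equation}\label{matrix}
C_0(T,A)\rtimes_rG=\clspan\{c\otimes e_{y,x}\mid x,y\in T,\ c\in A_{y,x}\},
\end{equation}
under which $(a\delta_y)u_g=au_g\otimes e_{y,x}$ whenever $gx=y$.

\begin{lem}[{cf.\ \cite[Prop.~3.8]{J}}]\label{rotation}
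The $*$-homomorphism
\[q\colon A[T]\to C_0(T,A)\rtimes_rG,\qquad[c]_{y,x}\mapsto c\otimes e_{y,x},\]
is natural in $A$ and induces an isomorphism in $K$-theory.
\end{lem}

\begin{proof}
Naturality is clear. Write $M$ for the algebra \eqref{matrix}. The matrices in
$M$ with rows and columns in a fixed finite subset of $T$ form a
$C^*$-subalgebra. Hence every $*$-homomorphism from the finite matrices to a
$C^*$-algebra is contractive and extends to $M$.

Adjoin a point $0$ to $T$ and put $\mathcal K=\mathcal K(\ell^2(T\sqcup\{0\}))$.
Define $r\colon M\to A[T]\otimes\mathcal K$ by
$c\otimes e_{y,x}\mapsto[c]_{y,x}\otimes e_{y,x}$. For $t\in[0,\pi/2]$ and
$x,y\in T$, let $e^t_{y,x}$ be the rank one partial isometry from the unit vector
$\cos(t)\delta_x+\sin(t)\delta_0$ to $\cos(t)\delta_y+\sin(t)\delta_0$. Then
$e^t_{z,y}e^t_{y,x}=e^t_{z,x}$ and $(e^t_{y,x})^*=e^t_{x,y}$. Therefore
\[[c]_{y,x}\mapsto[c]_{y,x}\otimes e^t_{y,x}\qquad\text{and}\qquad
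c\otimes e_{y,x}\mapsto(c\otimes e_{y,x})\otimes e^t_{y,x}\]
are homotopies of $*$-homomorphisms. They connect $rq$ and $(q\otimes\id)r$,
respectively, to the corner embeddings $b\mapsto b\otimes e_{0,0}$. So $r_*$ is
surjective and injective, and $q_*$ is bijective as well.
\end{proof}

\subsection*{The $K$-theory spectrum}
For a $C^*$-algebra $B$, let $\K(B)$ be Joachim's spectrum \cite{J}. Its $n$-th
space consists of the graded $*$-homomorphisms
$C_0(\mathbb R)\to B\otimes R_n$, with basepoint $0$. Here $C_0(\mathbb R)$ is
graded by reflection, and $R_n$ is the graded tensor product of the $n$-th
Clifford algebra with the graded compact operators. The structure maps are
natural in $B$, and $\pi_*\K(B)\cong K_*(B)$ naturally \cite[Thm.~A.2]{J}.

\begin{lem}\label{exact}
The functor $\K$ takes extensions to cofiber sequences and, up to equivalence,
countable direct sums to wedges.
\end{lem}

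\begin{proof}
Let $p\colon B\to Q$ be a surjection with kernel $I$. Tensoring with $R_n$
commutes with mapping cones. A homomorphism into $\Cone(p\otimes\id_{R_n})$ is a
homomorphism into $B\otimes R_n$ together with a path from $0$ to its composite
with $p\otimes\id_{R_n}$. So $\K(\Cone(p))$ is the homotopy fiber of $\K(p)$.
The inclusion $I\to\Cone(p)$ is an isomorphism in $K$-theory, because the
quotient $C_0((0,1],Q)$ is contractible. This proves the first claim. The second
holds because $K_*$ preserves direct sums.
\end{proof}

\begin{defn}
For $T\in\Or(G)$, put $\K_A^G(T)=\K(A[T])$.
\end{defn}

\begin{lem}\label{coeff}
Let $X$ be a $G$-$CW$-complex with stabilizers in a family $\mathcal F$. Then
the functor $A\mapsto H^G_*(X,\K_A^G)$ on $\mathfrak C^*_G$
\begin{enumerate}
\item inverts every morphism that is a $KK^H$-equivalence for all
$H\in\mathcal F$;
\item preserves countable direct sums, and takes semisplit extensions to long
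exact sequences that are natural in $X$;
\item extends uniquely to $\KK^G$, naturally in $X$.
\end{enumerate}
\end{lem}

\begin{proof}
For each subgroup $H$, Lemma \ref{rotation} gives an equivalence
\[\K_A^G(G/H)\to\K(C_0(G/H,A)\rtimes_rG)\cong\K((\Ind_H^G\Res_G^HA)\rtimes_rG)\]
that is natural in $A$. By Theorem \ref{KK}(i) and Lemma \ref{exact}, the functor
$A\mapsto\K_A^G(G/H)$ therefore takes $KK^H$-equivalences in $\mathfrak C^*_G$
to equivalences, semisplit extensions to cofiber sequences, and countable direct
sums to wedges up to equivalence.

Now (i) follows from Theorem \ref{cells}. Part (ii) follows because $\HH(X,-)$
commutes with wedges and mapping cones and, again by Theorem \ref{cells},
preserves objectwise equivalences. By (i) and (ii), our functor inverts
$KK^G$-equivalences and is split exact. So (iii) follows from Theorem
\ref{KK}(iii) and the comment after it.
\end{proof}

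\begin{rem}\label{Dstar}
Part (iii) defines the maps $D_*$ in \eqref{square} and shows that the square
commutes. For $X=\pt$, uniqueness shows that the extension is the usual functor
$K_*(-\rtimes_rG)$ on $\KK^G$. In \cite{Kr}, $D_*$ is defined by writing $D$ as
a composite of $*$-homomorphisms and inverses of $*$-homomorphisms. By
functoriality, every such expression yields our $D_*$.
\end{rem}

\section{Identification of the assembly maps}\label{sec:id}

\begin{thm}\label{main}
Let $D\in KK^G(\tilde A,A)$ be a Dirac morphism. Then both maps
\[H^G_*(\EG,\K_A^G)\xleftarrow{\ D_*\ }H^G_*(\EG,\K_{\tilde A}^G)
\xrightarrow{\ \pr_*\ }H^G_*(\pt,\K_{\tilde A}^G)\]
are isomorphisms. Hence the square \eqref{square} identifies the Davis--L\"uck
assembly map with the Meyer--Nest assembly map.
\end{thm}

The proof rests on the following proposition.

\begin{prop}\label{swap}
Let $A$ be a $G$-$C^*$-algebra and $S$ a $G$-set. There is an equivalence
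\[\theta\colon\HH(S\times X,\K_A^G)\to\HH(X,\K^G_{C_0(S,A)})\]
that is natural in the $G$-$CW$-complex $X$.
\end{prop}

\begin{proof}
For an orbit $T$ and a $G$-map $\sigma\colon T\to S$, define a $*$-homomorphism
\[\iota_\sigma\colon A[T]\to C_0(S,A)[T],\qquad
[au_g]_{y,x}\mapsto[(a\delta_{\sigma(y)})u_g]_{y,x}\quad(gx=y).\]
To see that it exists, note that $A_{y,x}\subseteq A_{\sigma(y),\sigma(x)}$ and
apply \eqref{matrix} to $S$. The formula then reads
$[c]_{y,x}\mapsto[c\otimes e_{\sigma(y),\sigma(x)}]_{y,x}$, which makes sense for
all $c\in A_{y,x}$ and respects the relations. For a $G$-map $f\colon T'\to T$
we have $f_*\iota_{\sigma f}=\iota_\sigma f_*$.

A $G$-map $T\to S\times X$ is a pair $(\sigma,\xi)$ of $G$-maps, and we set
\[\theta\bigl((\sigma,\xi)\wedge z\bigr)=\xi\wedge\K(\iota_\sigma)(z).\]
The identity $f_*\iota_{\sigma f}=\iota_\sigma f_*$ shows that this respects the
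relation defining $\HH$. Since $\map_G(T,S)$ is discrete and each
$\K(\iota_\sigma)$ is a map of spectra, $\theta$ is a map of spectra. It is
clearly natural in $X$.

The functor $S\times-$ preserves $G$-$CW$-complexes, $G$-homotopies, disjoint
unions and homotopy pushouts. So both sides are excisive in $X$, and by Theorem
\ref{cells} we may assume that $X$ is an orbit $T$. The source of $\theta$ is
then the wedge of the spectra $\K(A[O])$, where $O$ runs through the orbits of
$S\times T$, and the target is $\K(C_0(S,A)[T])$. Let
$(\sigma,\xi)\colon O\to S\times T$ be the inclusion. On the summand for $O$,
the map $\theta$ is induced by the upper arrow in the square
\[
\begin{tikzcd}
{A[O]}\arrow[r,"\xi_*\iota_\sigma"]\arrow[d,"q"']
 &{C_0(S,A)[T]}\arrow[d,"q"]\\
C_0(O,A)\rtimes_rG\arrow[r,hook]&C_0(S\times T,A)\rtimes_rG,
\end{tikzcd}
\]
where we have used $C_0(T,C_0(S,A))=C_0(S\times T,A)$. The square commutes,
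since both composites send $[au_g]_{y,x}$ to $(a\delta_y)u_g$. The vertical
arrows are isomorphisms in $K$-theory by Lemma \ref{rotation}. As $O$ varies,
the lower arrows exhibit $C_0(S\times T,A)\rtimes_rG$ as the direct sum of their
sources. Hence $\theta$ is bijective on homotopy groups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $D=v\circ[\varphi]\circ w$ as in Theorem \ref{KK}(ii). Then $\varphi$ is a
$KK^H$-equivalence for every finite $H$. Since $\EG$ has finite stabilizers,
$D_*$ is an isomorphism by Lemma \ref{coeff}(i) and (iii).

Let $\mathcal D$ be the class of $G$-$C^*$-algebras for which the Davis--L\"uck
assembly map is an isomorphism. It remains to show that
$\langle\mathcal{CI}\rangle\subseteq\mathcal D$. By Lemma \ref{coeff}, the class
$\mathcal D$ is closed under countable direct sums and isomorphism in $\KK^G$.
By the same lemma and the five lemma, it contains all three terms of a semisplit
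extension as soon as it contains two. Apply this to \eqref{cone}. Since
$\Cone(\id_B)\cong0$ in $\KK^G$, the case $\varphi=\id_B$ gives closure under
suspensions. The general case then gives closure under mapping cones.

Now let $P=\Ind_H^GB$ with $H$ finite, and put $S=G/H$. A subgroup that fixes a
point of $S$ is finite, so its fixed set in $\EG$ is contractible. By the
equivariant Whitehead theorem, the projection $S\times\EG\to S\times\pt$ is a
$G$-homotopy equivalence. Proposition \ref{swap} therefore gives
$C_0(S,P)\in\mathcal D$. Let $\chi_s$ be the indicator function of the coset
$s\subseteq G$. The equivariant $*$-homomorphisms
\begin{align*}
P&\to C_0(S,P),&f&\mapsto(s\mapsto\chi_sf),\\
C_0(S,P)&\to P,&F&\mapsto(g\mapsto F(gH)(g))
\end{align*}
compose to $\id_P$. So the assembly map for $P$ is a retract of an isomorphism,
and $P\in\mathcal D$. Thus $\langle\mathcal{CI}\rangle\subseteq\mathcal D$. The
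last assertion of the theorem follows from Remark \ref{Dstar}.
\end{proof}

Together with Theorem \ref{MNthm}, this identifies the Davis--L\"uck assembly
map with the Baum--Connes assembly map $\mu$.

\begin{rem}
We used only that the finite subgroups form a family. Theorem \ref{main} holds
with the same proof for any family $\mathcal F$, if $\mathcal F$ replaces $\Fin$
in the definitions of $\EG$, of $\langle\mathcal{CI}\rangle$ and of a Dirac
morphism.
\end{rem}

\section{Exotic crossed products}\label{sec:exotic}

Define $\K^G_{A,\max}$ as in Section \ref{sec:K}, but form the spaces $A_{y,x}$
inside $A\rtimes_{\max}G$. Inducing covariant representations shows that
$A\rtimes_{\max}G_x\to A\rtimes_{\max}G$ is injective. As in Remark \ref{same},
it follows that we obtain the largest $C^*$-completion of the category of finite
sums, which is the one used in \cite[Sec.~6]{Kr}.

\begin{thm}\label{max}
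Theorem \ref{main} holds with $\K^G_{A,\max}$ and $\rtimes_{\max}G$ in place of
$\K^G_A$ and $\rtimes_rG$.
\end{thm}

\begin{proof}
The functor $\rtimes_{\max}G$ extends to $\KK^G$ \cite{Kas} and preserves
extensions and countable direct sums, and the isomorphism preceding
\eqref{matrix} holds for it. The only other property of $\rtimes_rG$ that we
used is that it preserves the inclusion
$C_0(T,A)\subseteq A\otimes\mathcal K(\ell^2T)$. Compression to the diagonal is
an equivariant completely positive left inverse of this inclusion, and
$\rtimes_{\max}G$ is functorial for such maps \cite[Sec.~4]{BEW}. So
\eqref{matrix} remains valid, and the proofs in Sections \ref{sec:K} and
\ref{sec:id} apply unchanged.
\end{proof}

For a crossed product functor $\rtimes_\tau G$ between the maximal and the
reduced one, both assembly maps are defined in \cite[Sec.~6]{Kr} by composing
their maximal versions with
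$K_*(A\rtimes_{\max}G)\to K_*(A\rtimes_\tau G)$. Theorem \ref{max} therefore
identifies these maps as well.

\end{document}
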